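\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterdefinition}[letterthm]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrK}{\mathscr K}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Diffuse representations are Ind-mixing]{A short proof that diffuse Pythagorean representations of R.~Thompson's groups are Ind-mixing}
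\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena proved that a diffuse Pythagorean representation of Thompson's group $F$ contains no representation induced from a finite-dimensional one.
We give a short and elementary proof.
A single group element of small support is forced into the inducing subgroup.
Zooming in on its support produces an eigenvector for the first generator of $F$, and this generator has none.
\end{abstract}

\maketitle

\section*{Introduction}

Two operators $A,B$ on a Hilbert space $\fH$ form a \emph{Pythagorean pair} when
$$A^*A+B^*B=\id_\fH.$$
Brothier and Jones attached to every such pair a unitary representation $(\sigma,\scrH)$ of Richard Thompson's group $F$ \cite{BJ19}.
Brothier and Wijesena then found a condition on $(A,B)$ which prevents $\sigma$ from containing any representation induced from a finite-dimensional one \cite{BW25}.
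The purpose of this article is to prove their theorem, in full generality, by a much shorter argument.

\medskip
{\bf Background.}
{\it Pythagorean representations.}
These are instances of Jones' method for building actions of the Thompson groups $F\subset T\subset V$ out of trees \cite{Jon17}.
Vectors are binary trees with leaves labelled in $\fH$, and a group element changes the tree while keeping the labels.
The case $\fH=\C$ already includes the Koopman representation of $F$ on $L^2[0,1]$ and its deformations studied by Garncarek.
He showed that these differ from the representations induced from finite-dimensional representations of point stabilisers \cite{Gar12}.

{\it The diffuse case.}
The theorem of \cite{BW25} deals with all subgroups at once and allows $\fH$ to have any dimension.
It is quoted in the later classification work \cite{BW24,BW26}, and its converse for finite-dimensional $\fH$ is proved in \cite{BW26}.

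\medskip
{\bf Content and main results.}
The following two notions come from \cite{BW25}.

\begin{letterdefinition}
A unitary representation of a discrete group $G$ is \emph{Ind-mixing} if it has no subrepresentation of the form $\Ind_H^G\theta$, where $H\subset G$ is a non-trivial subgroup and $0<\dim\theta<\infty$.
\end{letterdefinition}

\begin{letterdefinition}
A Pythagorean pair $(A,B)$ on $\fH$, or its associated representation, is \emph{diffuse} if
$$\lim_{n\to\infty}X_n\cdots X_2X_1\xi=0$$
for every $\xi\in\fH$ and every sequence $X_1,X_2,\dots$ in $\{A,B\}$.
\end{letterdefinition}

\begin{letterthm}[Brothier--Wijesena]\label{thm:main}
Every diffuse Pythagorean representation of $F$ is Ind-mixing.
\end{letterthm}

Our argument covers the trivial subgroup too.
It also applies to $T$, $V$ and the derived subgroup of $F$, see Remark \ref{rem:other}.
The weak mixing criterion of \cite{BW25}, obtained there by modifying the main proof, is found here along the way.

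\begin{lettercor}\label{cor:weak}
If $A^n\xi\to0$ and $B^n\xi\to0$ for all $\xi\in\fH$, then $\sigma$ has no non-zero finite-dimensional subrepresentation.
\end{lettercor}

{\it Comparison with earlier work.}
The only previous proof of Theorem \ref{thm:main} known to us is that of \cite{BW25}, which we describe from its arXiv version.
It determines the fixed vectors of every element of $F$, and uses von Neumann's ergodic theorem to place in $H$ some powers of a family of elements made from vines.
It then compares their matrix coefficients with those of the shift on $\fH\otimes\ell^2(\Z)$, and deduces that the restriction of $\sigma$ to $H$ is weakly mixing.
None of these steps is needed below.
Beyond the definitions, we use the triangle inequality and the existence of eigenvectors in finite dimension.

Some ingredients are borrowed, although we prove all that we use.
The operators $\tau_w$ and the three identities of Lemma \ref{lem:tau} come from \cite[Section 2]{BW25}.
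For diffuse pairs, Proposition \ref{prop:eigen} is a case of a remark closing that section.
Elements with small support are a familiar tool for studying Koopman and quasi-regular representations, see for instance \cite{DG17,Dud18}.
Our contribution is the reduction in Section \ref{sec:main}: one explicit element lies in $H$, without passing to a power, and it alone gives the contradiction.

\medskip
{\bf Plan of the article.}
Section \ref{sec:prelim} recalls the definitions.
In Section \ref{sec:tools} we introduce the operators $\tau_w$, which zoom in on a vertex $w$ of the binary tree, and show that the first generator $x$ of $F$ has no eigenvector.
In Section \ref{sec:main} we prove Theorem \ref{thm:main} using a copy of $x$ placed below a suitable vertex.
Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions and notation.
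See \cite{CFP96} for Thompson's groups and \cite{BJ19} for Pythagorean representations.

{\bf Convention.}
Groups are discrete, Hilbert spaces are complex, and representations are unitary.

\subsection{Induced representations}
The space of $\Ind_H^G\theta$ is an orthogonal sum of copies of the space of $\theta$, indexed by $G/H$, and $G$ permutes these copies as it permutes the cosets.
Suppose that a representation $(\sigma,\scrH)$ contains $\Ind_H^G\theta$.
The copy indexed by $H$ is then a subspace $\fK\subset\scrH$ of dimension $\dim\theta$ such that
\begin{equation}\label{eq:ind}
\sigma(g)\fK=\fK\ \text{ if } g\in H,\qquad \sigma(g)\fK\perp\fK\ \text{ if } g\notin H.
\end{equation}

\subsection{Thompson's group $F$}

{\bf Words and trees.}
A \emph{word} is a finite sequence of $0$'s and $1$'s, and a \emph{ray} is an infinite one.
We write $|u|$ for the length of a word $u$, and $p_n$ for the word formed by the first $n$ digits of a ray $p$.
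A statement holds for \emph{long} words if it holds for all words of sufficiently large length.
Words are the vertices of the infinite binary tree: the root is the empty word $\varnothing$, and the children of $u$ are $u0$ and $u1$.
A \emph{tree} is a finite subtree containing the root in which each vertex has zero or two children.

{\bf The group.}
Let $s$ and $t$ be trees whose leaves, from left to right, are $u_1,\dots,u_k$ and $v_1,\dots,v_k$.
They define a bijection $[t,s]$ of the set of rays by $u_ip\mapsto v_ip$, and these bijections form the group $F$.
An element $g\in F$ also acts on long words: $g(u)$ is the word such that $g(up)=g(u)p$ for all rays $p$.
This is a bijection between two cofinite sets of words.

{\bf The elements $x$ and $x_{[w]}$.}
The first standard generator $x$ of $F$ is
$$x:\qquad 0p\mapsto 00p,\qquad 10p\mapsto 01p,\qquad 11p\mapsto 1p.$$
For a word $w$, let $x_{[w]}$ send $wp$ to $w\,x(p)$ and fix the rays that do not begin with $w$.
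It belongs to $F$: graft each of the two trees of $x$ at $w$ onto a tree having $w$ as a leaf.

\subsection{Pythagorean representations}

{\bf Labelled trees.}
Fix a Pythagorean pair $(A,B)$ on $\fH$, and consider trees $t$ with a family $\xi=(\xi_\ell)$ of vectors of $\fH$ labelling their leaves.
A leaf labelled $\eta$ may be given two children labelled $A\eta$ and $B\eta$.
This move preserves $\sum_\ell\norm{\xi_\ell}^2$.
The classes $[t,\xi]$ of labelled trees modulo such moves form a pre-Hilbert space $\scrK$, with $\norm{[t,\xi]}^2=\sum_\ell\norm{\xi_\ell}^2$.
The \emph{Pythagorean representation} acts on the completion $\scrH$ of $\scrK$ by
$$\sigma([t,s])[s,\xi]=[t,\xi].$$

{\bf Labels as functions.}
Repeating the move indefinitely puts a label $z(u)\in\fH$ on every long word $u$.
Thus a vector $z\in\scrK$ is the same thing as an $\fH$-valued function on long words such that
\begin{equation}\label{eq:grow}
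z(u0)=Az(u)\quad\text{and}\quad z(u1)=Bz(u)\quad\text{for long } u,
\end{equation}
two functions being identified if they agree on long words.
(To recover a labelled tree, restrict $z$ to the words of one large length.)
In this notation the norm and the action read
\begin{equation}\label{eq:def}
\norm z^2=\sum_{|u|=n}\norm{z(u)}^2\ \text{ for large } n,\qquad
(\sigma(g)z)(g(u))=z(u)\ \text{ for long } u.
\end{equation}

\section{Tools for Pythagorean representations}\label{sec:tools}

Throughout this section $(\sigma,\scrH)$ is the representation associated to a Pythagorean pair $(A,B)$ on $\fH$.

\subsection{Zooming in on a vertex}
For a word $w$ and $z\in\scrK$, define $\tau_wz\in\scrK$ by
$$(\tau_wz)(u):=z(wu).$$
By \eqref{eq:def} the map $\tau_w$ is a linear contraction, so it extends to $\scrH$.
Note that $\tau_\varnothing=\id$.

\begin{lemma}\label{lem:tau}
Let $u,v,w$ be words and let $z\in\scrH$.
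\begin{enumerate}[\rm(i)]
\item We have $\norm{\tau_wz}^2=\norm{\tau_{w0}z}^2+\norm{\tau_{w1}z}^2$.
\item If $g\in F$ satisfies $g(up)=vp$ for all rays $p$, then $\tau_v\sigma(g)=\tau_u$.
\item We have $\tau_w\sigma(x_{[w]})=\sigma(x)\tau_w$ and $\norm{\sigma(x_{[w]})z-z}\leq2\norm{\tau_wz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it suffices to work with $z\in\scrK$, where \eqref{eq:def} applies.

(i) Split the sum $\sum_{|y|=n}\norm{z(wy)}^2$ according to the first digit of $y$.

(ii) For long $y$ we have $g(uy)=vy$, hence $(\sigma(g)z)(vy)=z(uy)$.

(iii) For long $y$, both $\tau_w\sigma(x_{[w]})z$ and $\sigma(x)\tau_wz$ take the value $z(wy)$ at the word $x(y)$, so they are equal.
Next, $z':=\sigma(x_{[w]})z-z$ vanishes on the long words that do not begin with $w$, because $x_{[w]}$ fixes them.
Therefore
\[\norm{z'}=\norm{\tau_wz'}=\norm{\sigma(x)\tau_wz-\tau_wz}\leq2\norm{\tau_wz}.\qedhere\]
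\end{proof}

\subsection{Decay along rays}

\begin{lemma}\label{lem:ray}
If $(A,B)$ is diffuse, then $\tau_{p_n}z\to0$ for every ray $p$ and every $z\in\scrH$.
For the rays $000\cdots$ and $111\cdots$ it is enough that $A^n$ and $B^n$ tend strongly to $0$.
\end{lemma}

\begin{proof}
Since the $\tau_{p_n}$ are contractions, we may assume that $z\in\scrK$.
Choose $m$ such that \eqref{eq:grow} holds whenever $|u|\geq m$.
Let $X_k$ be $A$ or $B$ according to whether the $k$th digit of $p$ is $0$ or $1$.
For $n>m$, the vector $\tau_{p_n}z$ is the one-vertex tree labelled $z(p_n)$, so
\[\norm{\tau_{p_n}z}=\norm{z(p_n)}=\norm{X_n\cdots X_{m+1}z(p_m)}\longrightarrow0.\qedhere\]
\end{proof}

\subsection{The generator $x$ has no eigenvector}

\begin{proposition}\label{prop:eigen}
If $A^n$ and $B^n$ tend strongly to $0$, in particular if $(A,B)$ is diffuse, then $\sigma(x)$ has no eigenvector.
\end{proposition}

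\begin{proof}
For $n\geq1$ we have $x(0^np)=0^{n+1}p$ and $x(1^{n+1}p)=1^np$.
Lemma \ref{lem:tau}(ii) gives
$$\tau_{0^{n+1}}\sigma(x)=\tau_{0^n}\qquad\text{and}\qquad\tau_{1^n}\sigma(x)=\tau_{1^{n+1}}.$$
If $\sigma(x)z=\lambda z$ with $|\lambda|=1$, then $\norm{\tau_{0^n}z}$ and $\norm{\tau_{1^n}z}$ are therefore independent of $n\geq1$.
Both tend to $0$ by Lemma \ref{lem:ray}.
Hence $\norm z^2=\norm{\tau_0z}^2+\norm{\tau_1z}^2=0$.
\end{proof}

Corollary \ref{cor:weak} follows, since a non-zero finite-dimensional subrepresentation would contain an eigenvector of $\sigma(x)$.

\section{Containment of induced representations}\label{sec:main}

We now prove Theorem \ref{thm:main}, with no restriction on the subgroup.

\begin{theorem}\label{thm:body}
Let $(\sigma,\scrH)$ be a diffuse Pythagorean representation, $H\subset F$ any subgroup, and $\theta$ a non-zero finite-dimensional representation of $H$.
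Then $\sigma$ does not contain $\Ind_H^F\theta$.
\end{theorem}

\begin{proof}
Suppose that it does.
Let $\fK\subset\scrH$ be as in \eqref{eq:ind} and fix a unit vector $z\in\fK$.

{\bf Claim 1:} There is a word $w$ with $0<\norm{\tau_wz}<1/2$.

By Lemma \ref{lem:tau}(i), every word $u$ with $\tau_uz\neq0$ has a child with the same property.
Starting from $\varnothing$ we obtain a ray $p$ such that $\tau_{p_n}z\neq0$ for all $n$.
By Lemma \ref{lem:ray} we may take $w=p_n$ with $n$ large.

{\bf Claim 2:} The element $x_{[w]}$ belongs to $H$.

Lemma \ref{lem:tau}(iii) gives $\norm{\sigma(x_{[w]})z-z}<1$, whereas orthogonal unit vectors are at distance $\sqrt2$.
So $\sigma(x_{[w]})\fK$ is not orthogonal to $\fK$, and the claim follows from \eqref{eq:ind}.

By Claim 2 and Lemma \ref{lem:tau}(iii),
$$\sigma(x)\,\tau_w\fK=\tau_w\,\sigma(x_{[w]})\fK=\tau_w\fK.$$
The space $\tau_w\fK$ is finite-dimensional, and it is non-zero by Claim 1.
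It therefore contains an eigenvector of $\sigma(x)$, which contradicts Proposition \ref{prop:eigen}.
\end{proof}

\begin{remark}\label{rem:other}
The second formula of \eqref{eq:def} extends $\sigma$ to $T$ and $V$.
The proof above applies word for word to these groups, since they contain every $x_{[w]}$.

In fact it works for any group $G$ with $[F,F]\subset G\subset V$.
The subgroup $[F,F]$ consists of the elements of $F$ acting trivially near both constant rays \cite[Theorem 4.1]{CFP96}, so it contains $x_{[w]}$ as soon as both digits occur in $w$.
Now $\sum_{|u|=n}\norm{\tau_uz}^2=1$, while $\tau_{0^n}z$ and $\tau_{1^n}z$ tend to $0$.
Hence $\tau_uz\neq0$ for some word $u$ containing both digits, and it suffices to start the ray of Claim 1 from this word.
\end{remark}

\section{Examples}\label{sec:examples}

The following examples are known, see \cite{BJ19,BW25,BW26}.
They show what the two halves of the proof require.

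{\bf Scalar pairs.}
Let $\fH=\C$, so that $A,B$ are numbers with $|A|^2+|B|^2=1$.
If both are non-zero, then every product of $n$ of them has modulus at most $\max(|A|,|B|)^n$, which tends to $0$.
The pair is diffuse and $\sigma$ is Ind-mixing.
For $(A,B)=(1,0)$, on the other hand, the one-vertex tree labelled $1$ is fixed by all of $F$, so the conclusion of Proposition \ref{prop:eigen} fails.

{\bf A pair for which only Claim 1 fails.}
Let $\fH=\C^2$ with orthonormal basis $e_1,e_2$, and put
$$Ae_1=e_2,\qquad Be_2=e_1,\qquad Ae_2=Be_1=0.$$
Then $A^2=B^2=0$, so Proposition \ref{prop:eigen} applies.
Let $z$ be the one-vertex tree labelled $e_1$.
Its labels alternate between $e_1$ and $e_2$ along the ray $p=0101\cdots$ and vanish elsewhere.
Thus $\norm{\tau_wz}\in\{0,1\}$ for every word $w$.
An element fixing $p$ changes the length of its long prefixes by an even number, and hence fixes $z$.
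Any other element sends $z$ to an orthogonal vector.
So $z$ generates the quasi-regular representation associated to the stabiliser of $p$, and $\sigma$ is not Ind-mixing.

\end{document}
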